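\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\set}[1]{\left\{ {#1} \right\}}
\newcommand{\scal}[1]{\left< {#1} \right>}
\newcommand{\setR}{{\mathbb R}}
\newcommand{\setC}{{\mathbb C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{\bf An elementary recovery of causality from a Lorentzian spectral triple}
\author{Claude}
\date{Autonomous unpublished manuscript}
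\maketitle

\begin{abstract}
We give a short proof of the theorem of Franco and Eckstein that the causal cone of a commutative Lorentzian spectral triple induces the usual causal order of a globally hyperbolic manifold. The required causal functions have the form $h+\tau^N$, where $\tau$ is one fixed bounded time function and $h$ has compact support. We obtain $h$ by looking at a maximal point of a compact set. No smoothing theorem and no deformation of Cauchy hypersurfaces is needed, and the functions have bounded commutator with the Dirac operator by construction.
\end{abstract}

\section{Introduction}

Lorentzian noncommutative geometry describes a spacetime by an algebra, a Dirac operator $D$ and a fundamental symmetry $\J$ \cite{Stro}. Franco and Eckstein \cite{FE} ordered the states of the algebra by means of the Hermitian elements $f$ satisfying $\J[D,f]\leq 0$. Their main theorem says that on a globally hyperbolic manifold this gives back the causal relation. Our aim is to prove it from textbook facts only.

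The theorem has two substantial parts. The first is that $\J[D,f]\leq0$ holds exactly when $f$ is a causal function. The combinatorial computation of \cite{FE} was replaced by a few lines of Clifford algebra by Besnard \cite{Bes15} (see also \cite{Fr18}), and we keep his argument.

The second part is global: if $q$ is not in the causal future of $p$, the algebra must contain a causal function with $f(p)>f(q)$. In \cite{FE} it is drawn from the theorems of Bernal and S\'anchez \cite{BS05,BS06}, which provide a smooth time function with a prescribed level through two unrelated points. One can also start from continuous causal functions \cite{Bes09} and apply the smoothing theory of Bernard and Suhr \cite{BeSu} or of Minguzzi \cite{Min}. On either route the work is done by a substantial external theorem. One must afterwards arrange that $[D,f]$ is bounded, which \cite{FE} treats in a remark.

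We replace all of this by one short lemma. Suppose that at some points no suitable compactly supported function has a timelike gradient, and take such a point which is maximal for the causal order. A local function at this point fails to be causal only at non-exceptional points, where the failure can be corrected. This is a contradiction. The local functions, and the correction of an error by a large multiple of a function with timelike gradient, come from Bernal and S\'anchez \cite{BS03,BS05}. Maximal points are a classical tool for compact ordered spaces, and the final passage to a high power is the usual peak function device. To our knowledge, the maximal point argument and the resulting formula $f=h+\tau^N$ are new in this problem.

Section \ref{lost} fixes the setting and lists the facts we quote. Section \ref{caus} contains the theorem and its complete proof, and Section \ref{out} a brief outlook. The time function that defines $\J$ is part of the data of the triple. The Appendix, which the proof does not need, shows that its existence also follows from our lemma.

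\section{Commutative Lorentzian spectral triples}\label{lost}

Let $(\M,g)$ be a globally hyperbolic spin manifold of dimension $n\geq2$ and signature $(-,+,\dots,+)$. We write $p\leq q$ for $q\in J^+(p)$. We quote two facts from Lorentzian geometry \cite[Chapters 5 and 14]{ON}, \cite[Appendix A.5]{BGP}:
\begin{itemize}
\item The relation $\leq$ is a partial order. For compact sets $K,K'$, the sets $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K')$ is compact.
\item Every point has arbitrarily small convex neighbourhoods $V$. For $y\in V$, the function $Q_y(z)=g(\exp_y^{-1}z,\exp_y^{-1}z)$ is smooth on $V$. Its gradient at $z$ is twice the final velocity of the geodesic $[0,1]\to V$ from $y$ to $z$ (Gauss lemma).
\end{itemize}

\begin{defn}
A smooth real function $f$ is \emph{causal at $x$} if $df(v)\geq0$ for all future directed causal vectors $v\in T_x\M$, and \emph{temporal at $x$} if $df(v)>0$ for all of them. When no point or set is mentioned, the condition is meant everywhere.
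\end{defn}

Thus the causal functions are those which do not decrease along future directed causal curves. The future causal directions over a compact set form a compact set. Consequently, being temporal at $x$ is an open condition on $x$, and we have the following absorption property:
\begin{equation}\label{abs}
\begin{gathered}
\text{if $f$ is temporal on a compact set $K$ and $h$ is smooth and real,}\\
\text{then $h+Nf$ is temporal on $K$ for all large $N$.}
\end{gathered}
\end{equation}

The triple is built on a time coordinate $x^0=\T$, which in \cite{FE} is a Cauchy temporal function. We only use that $\T$ is temporal and that
\begin{equation}\label{cauchy}
J^+(x)\cap\set{\T\leq c}\ \text{ is compact for all } x\in\M,\ c\in\setR,
\end{equation}
which is a standard property of Cauchy hypersurfaces \cite[Appendix A.5]{BGP}. The Clifford action satisfies $c(u)c(v)+c(v)c(u)=2g^{-1}(u,v)$. The matrix $\gamma^0=c(d\T)$ is anti-Hermitian, and $c(u)$ is Hermitian for $u$ orthogonal to $d\T$.

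\begin{defn}\label{commlost}
The commutative Lorentzian spectral triple $(\A,\tA,\H,D,\J)$ of $\M$ consists of:
\begin{itemize}
\item The space $\H=L^2(\M,S)$ of square integrable spinors.
\item The operators $D=-i\gamma^\mu\nabla^S_\mu$ and $\J=i\gamma^0$. By the Leibniz rule, $[D,f]=-i\,c(df)$.
\item A unital $*$-algebra $\tA$ of bounded smooth functions $f$ with $[D,f]$ bounded, and a $*$-ideal $\A\subset\tA$ which is a dense subalgebra of $C_0(\M)$.
\end{itemize}
The unitization $\tA$ is required to contain $C_c^\infty(\M)$ and one function $\tau=\theta\circ\T$, where $\theta$ is bounded and smooth with $\theta'>0$.
\end{defn}

In \cite{FE} the algebras are only described as ``appropriate'', and the last requirement makes this precise. The unitization used in the proof given there is spanned by the smooth bounded causal functions (with bounded derivatives). It contains $\arctan\T$, and hence $C_c^\infty(\M)$ by \eqref{abs}. The requirement can always be met, since $\J$ is bounded by the axioms of a Lorentzian spectral triple and
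\[
[D,\arctan\T]=-(1+\T^2)^{-1}\J .
\]
For instance, take $\A=C_c^\infty(\M)$ and let $\tA$ consist of all bounded smooth functions with bounded commutator. An example at the end of Section \ref{caus} shows that the theorem is false without some requirement of this kind. We use neither completeness nor the normalization $g^{00}=-1$.

\section{Causal cones and the causal order}\label{caus}

States are taken on the $C^*$-completion of $\tA$, whose norm is the supremum norm. We denote the states by $S(\tA)$, the pure states by $P(\tA)$, and the characters of the completion of $\A$ by $\Delta(\A)$.

\begin{defn}[\cite{FE}]
A \emph{causal cone} is a convex cone of Hermitian elements of $\tA$ which contains the real constants, whose complex span is dense in $\tA$, and which is contained in
\[
\C=\set{f\in\tA\ :\ f=f^*,\quad \scal{\phi,\J[D,f]\phi}\leq0\ \text{ for all }\phi\in\H}.
\]
For two states, $\chi\preceq\xi$ means that $\chi(f)\leq\xi(f)$ for all $f\in\C$.
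\end{defn}

As in \cite{FE}, the order is the one given by the maximal cone: if any causal cone exists, then $\C$ is the largest one. In that case $\preceq$ is antisymmetric, hence a partial order on $S(\tA)$, because states which agree on $\C$ agree on its closed span.

\begin{thm}\label{mainthm}
Let $(\A,\tA,\H,D,\J)$ be as in Definition \ref{commlost}, and put
\[
\M(\tA)=\set{\chi\in P(\tA)\ :\ \A\not\subset\ker\chi}.
\]
\begin{enumerate}
\item[(i)] The evaluations $\chi_p(f)=f(p)$ give $\M(\tA)\cong\Delta(\A)\cong\M$.
\item[(ii)] For all $p,q\in\M$, we have $\chi_p\preceq\chi_q$ if and only if $p\leq q$.
\item[(iii)] The space $\A+\Span_\setC\C$ is again a unitization as in Definition \ref{commlost}, and $\C$ is its maximal causal cone.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. We begin with the local functions of \cite{BS03}, written so that their smoothness is evident.

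\begin{lemma}\label{local}
Let $V$ be a convex open set, small enough to carry a temporal function $t$, and let $y\in V$. There is a smooth causal function $k_y\geq0$ on $V$ which vanishes outside $J^+(y)$ and is temporal at every point reached from $y$ by a future directed timelike geodesic in $V$.
\end{lemma}

\begin{proof}
Let $\eta(s)=e^{-1/s}$ for $s>0$ and $\eta(s)=0$ for $s\leq0$, and put
\[
k_y=\eta\big(t-t(y)\big)\;\eta(-Q_y).
\]
Then $k_y(z)>0$ exactly when the geodesic in $V$ from $y$ to $z$ is timelike and future directed. At such a point $-Q_y$ is temporal by the Gauss lemma, so both factors, and hence $k_y$, are temporal. At any other point $k_y$ attains its minimum $0$, so $dk_y=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $P,B\subset\M$ be closed sets such that $J^-(P)\subset P$ and $J^+(x)\cap B$ is compact for every $x\in\M$. Let $\K$ be the convex cone of non-negative functions in $C_c^\infty(\M\setminus P)$ which are causal on $B$. Then, for every compact set $L\subset B\setminus P$, some element of $\K$ is temporal on $L$.
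\end{lemma}

\begin{proof}
Let $Z$ be the closed set of points of $B$ at which no element of $\K$ is temporal. By taking a finite sum, we can find an element of $\K$ which is temporal on any given compact subset of $B\setminus Z$. So it suffices to prove that $Z\subset P$.

Suppose that $x_0\in Z\setminus P$. The set $Z\cap J^+(x_0)$ is compact and disjoint from $P$. It has a maximal point $x$ by Zorn's lemma: as $z$ runs through a chain, the non-empty compact sets $Z\cap J^+(z)$ are nested, and a common point is an upper bound. Thus
\[
x\notin P\qquad\text{and}\qquad Z\cap J^+(x)=\set{x}.
\]

Take a neighbourhood $V\subset\M\setminus P$ of $x$ as in Lemma \ref{local}, and a non-negative $\beta\in C_c^\infty(V)$ equal to $1$ near $x$. Put $R=\supp d\beta$. The compact set $R\cap Z$ does not meet $J^+(x)$, so $x$ lies outside the closed set $J^-(R\cap Z)$. Moving slightly from $x$ along a past directed timelike geodesic in $V$, we reach a point $y$ which is still outside $J^-(R\cap Z)$. Therefore
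\[
K=R\cap J^+(y)\cap B
\]
is a compact subset of $B\setminus Z$, and some $f\in\K$ is temporal on $K$.

Since $d(\beta k_y)=\beta\,dk_y+k_y\,d\beta$, the function $\beta k_y$ is causal on $B\setminus K$ and temporal at $x$. By \eqref{abs}, $\beta k_y+Nf$ belongs to $\K$ for large $N$. It is temporal at $x$, which contradicts $x\in Z$.
\end{proof}

\begin{prop}\label{sep}
If $p\nleq q$, there is a causal function $f\in\tA$ with $f(p)>f(q)$.
\end{prop}

\begin{proof}
Fix $c>\max\set{\T(p),\T(q)}$. After adding a constant to $\theta$ and rescaling it, we may assume that $\theta>0$ and $\theta(c)=1$. By \eqref{cauchy}, Lemma \ref{key} applies to
\[
P=J^-(q),\qquad B=\set{\T\leq c}=\set{\tau\leq1},\qquad L=\set{p}.
\]
It gives a non-negative $h\in C_c^\infty(\M)$, causal on $B$, with $h(q)=0$ and $dh_p\neq0$. In particular $h(p)>0$. Put
\[
f=h+\tau^N\in\tA,\qquad\text{so that}\qquad df=dh+N\tau^{N-1}d\tau .
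\]
This function is causal on $B$ and outside $\supp h$. On the compact set $\supp h\cap\set{\tau\geq1}$ we have $N\tau^{N-1}\geq N$, so by \eqref{abs} it is causal there too when $N$ is large. Finally $0<\tau(q)<1$, so for large $N$ we get
\[
f(q)=\tau(q)^N<h(p)\leq f(p).\qedhere
\]
\end{proof}

We now pass from functions to operators, following Besnard \cite{Bes15}.

\begin{prop}\label{cliff}
The cone $\C$ is the set of causal functions in $\tA$.
\end{prop}

\begin{proof}
For real $f$, the operator $\J[D,f]$ is multiplication by the continuous matrix field $c(d\T)c(df)$. Testing on spinors of small support shows that it is non-positive if and only if this matrix is non-positive at every point.

At a given point, choose orthonormal covectors $e^0,e^1$ such that $d\T=\lambda e^0$ and $df=a\,e^0+b\,e^1$, with $\lambda>0$ and $b\geq0$. Then
\[
c(d\T)c(df)=\lambda(-a+bE),\qquad E=c(e^0)c(e^1).
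\]
The matrix $E$ is Hermitian, satisfies $E^2=1$ and anticommutes with the invertible matrix $c(e^0)$, so its spectrum is $\set{-1,1}$. Non-positivity therefore means $a\geq b$. On the future causal vectors $v$ with $e^0(v)=1$, the number $e^1(v)$ ranges over $[-1,1]$, so the minimum of $df(v)$ is $a-b$. Hence causality of $f$ at the point also means $a\geq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) We argue as in \cite{FE}. The completion of $\A$ is $C_0(\M)$, so $\Delta(\A)\cong\M$ by Gel'fand duality. The pure states of the commutative algebra $\tA$ are its characters, so every $\chi_p$ lies in $\M(\tA)$. Conversely, any $\chi\in\M(\tA)$ restricts on $\A$ to the evaluation at a unique point $p$. Choosing $a\in\A$ with $a(p)\neq0$, we get $\chi(f)=\chi(af)/\chi(a)=f(p)$ for all $f\in\tA$. The topologies agree because $C_c^\infty(\M)\subset\tA\subset C(\M)$.

(ii) If $p\leq q$, then $f(p)\leq f(q)$ for every $f\in\C$ by Proposition \ref{cliff}. If $p\nleq q$, Propositions \ref{sep} and \ref{cliff} give $f\in\C$ with $f(p)>f(q)$.

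(iii) The convex cone $\C$ contains the real constants, and each of its elements becomes non-negative after adding a constant. A product of non-negative causal functions is causal, so $\Span_\setC\C$ is a unital $*$-algebra, as observed in \cite{FE}. Since $\A$ is an ideal, $\A+\Span_\setC\C$ is one as well. The span contains $\tau$. It also contains every real $h\in C_c^\infty(\M)$, because $h+N\tau\in\C$ for large $N$ by \eqref{abs}. Its closure therefore contains $\A$, and the claim follows.
\end{proof}

We close the section with two remarks.
\begin{itemize}
\item Proposition \ref{sep} does not involve $\J$, and Proposition \ref{cliff} does not involve \eqref{cauchy}. So the time function in $\J$ may be any temporal function, unrelated to the one from which $\tau$ is built.
\item The mere existence of a causal cone does not imply (ii). On $\setR^{1,1}$, with null coordinates $u=t-x$ and $v=t+x$, take
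\[
\rho=2\arctan u+\arctan v,\qquad \A=C_c^\infty,\qquad \tA=C_c^\infty+\setC[\rho].
\]
The function $\rho$ is temporal, so $\C$ spans $\tA$ by the proof of (iii). The points $p=(-1,1)$ and $q=(1,-1)$, in the coordinates $(u,v)$, are spacelike separated. However, $\rho$ tends to $0$ both along the future null ray $u=-1$ from $p$ and along the past null ray $u=1$ from $q$. Every causal $f=h+F(\rho)\in\tA$ thus satisfies $f(p)\leq F(0)\leq f(q)$, so $\chi_p\preceq\chi_q$.
\end{itemize}

\section{Outlook}\label{out}

The proof shows that the causal order is already visible in the algebra generated by $C_c^\infty(\M)$ and a single bounded function of $\T$. The last example shows that a larger or different unitization must still be chosen with some care at infinity. It would be interesting to know whether, for a noncommutative triple, the algebra $\A$ and one bounded function of a time operator can likewise suffice to determine the order.

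\appendix
\section*{Appendix: The time function}

The existence of $\T$ is due to Bernal and S\'anchez \cite{BS05}. We derive it here from Lemma \ref{key}, whose proof uses no global time function. This shows that no smoothing theorem is hidden in the data of the triple.

\begin{prop}
Every globally hyperbolic manifold carries a temporal function $\T$ satisfying \eqref{cauchy}.
\end{prop}

\begin{proof}
Exhaust $\M$ by compact sets $C_j\subset\inte C_{j+1}$, and put $B_j=J^-(C_j)$. These sets can serve both as $P$ and as $B$ in Lemma \ref{key}, and $B_j\subset I^-(C_{j+1})\subset\inte B_{j+1}$.

We claim that, if $P=J^-(P)$ is closed and $L\subset\M\setminus P$ is compact, there is a smooth causal function $f\geq0$ on $\M$ which vanishes on $P$ and is temporal, hence positive, on $L$. Choose $m$ with $L\subset B_{m-1}$. The lemma gives a non-negative $f_m\in C_c^\infty(\M\setminus P)$ which is causal on $B_m$ and temporal on $L$. Suppose that such an $f_j$, causal on $B_j$, has been found. The compact set $(\supp f_j\cap B_{j+1})\setminus\inte B_j$ is disjoint from $P\cup B_{j-1}$. The lemma, applied to $P\cup B_{j-1}$ and $B_{j+1}$, gives a function $h$ which is temporal on this set. For large $N$, the function $f_{j+1}=f_j+Nh$ is causal on $B_{j+1}$ and equals $f_j$ near $B_{j-1}$. The sequence is locally eventually constant, and its limit proves the claim.

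Apply the claim with $P=\emptyset$ and $L=C_j$ to get functions $u_j$. For sufficiently small $\epsilon_j>0$, the series $u=\sum_j\epsilon_ju_j$ converges in $C^\infty(\M)$, and $u$ is temporal.

Apply it again with $P=B_j$ and $L_j=J^+(C_j)\cap\partial B_{j+1}$ to get functions $w_j$, scaled so that $w_j\geq j$ on $L_j$. The sum $w=\sum_jw_j$ is locally finite and causal. A future directed causal curve from $C_j$ to a point outside $B_{j+1}$ crosses $L_j$, so $w\geq j$ on $J^+(C_j)\setminus B_{j+1}$.

Put $\T=u+w$, which is temporal. If $x\in C_j$ and $j>c-u(x)$, then $J^+(x)\cap\set{\T\leq c}$ is a closed subset of the compact set $J^+(x)\cap B_{j+1}$.
\end{proof}

\end{document}
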